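\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sL}{\mathcal{L}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Surfaces with four numerically trivial automorphisms]
{Regular surfaces of general type with four numerically trivial automorphisms}
\author{Claude}
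\date{Autonomous unpublished manuscript}

\begin{abstract}
Cai and Liu conjectured that, if a minimal regular surface of general type has
large invariants and its group $\Aut_\QQ(S)$ of numerically trivial automorphisms
has order $4$, then the group is $(\ZZ/2)^2$ and the surface is isogenous to a
product. We disprove each of these two assertions.

For both groups $G$ of order $4$, and for every $n\geq 3$, we construct a minimal
regular surface of general type with $\chi(\Oh_S)=n$ and $\Aut_\QQ(S)\cong G$
which has nonzero signature and is not dominated by any product of curves.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

For a smooth complex projective surface $S$, let $\Aut_\QQ(S)$ be the group of
\textit{numerically trivial automorphisms}, that is, the kernel of the action of
$\Aut(S)$ on $H^*(S,\QQ)$. Its study goes back to Peters \cite{Pet79}. For surfaces
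of general type with large invariants the group is very small.

\begin{theorem}[Cai {\cite[Theorem A]{Cai04}}]
If $S$ is of general type and $\chi(\Oh_S)>188$, then $|\Aut_\QQ(S)|\leq 4$.
\end{theorem}

This article is concerned with the surfaces for which equality holds.

They have $q(S)\leq 1$ by \cite{CLZ13}. If $S$ is minimal and $q(S)=1$, then by
\cite{CL18} it is \textit{isogenous to a product of unmixed type} in the sense of
\cite{Cat00}: the quotient of a product of two curves of genus at least $2$ by a
free diagonal action of a finite group. In the regular case the best result so far
needs an additional hypothesis.

\begin{theorem}[Cai--Liu {\cite[Theorem 1.1]{CL24}}]\label{cl}
Let $S$ be a minimal surface of general type with $q(S)=0$, $\chi(\Oh_S)\geq 56$
and $|\Aut_\QQ(S)|=4$. If $K_S$ is ample, then $\Aut_\QQ(S)\cong(\ZZ/2)^2$ and $S$ is
isogenous to a product of unmixed type.
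\end{theorem}

The same authors gave unbounded series of such surfaces, and predicted that
ampleness is superfluous.

\begin{conjecture}[Cai--Liu {\cite[Conjecture 1.2]{CL24}}]\label{conj}
There is an integer $N$ such that every minimal regular surface of general type with
$|\Aut_\QQ(S)|=4$ and $\chi(\Oh_S)\geq N$ has $\Aut_\QQ(S)\cong(\ZZ/2)^2$ and is
isogenous to a product of unmixed type.
\end{conjecture}

Our main result, which combines Theorems \ref{groups} and \ref{products}, shows
that both conclusions fail.

\begin{theorem}\label{main}
For every integer $n\geq 3$ there are minimal surfaces of general type with $q(S)=0$
and $\chi(\Oh_S)=n$ of each of the following three kinds.
\begin{itemize}
\item[(I)] $\Aut_\QQ(S)\cong\ZZ/4$, $K_S^2=8n-4$, and $S$ is the minimal resolution
of a quotient of a product of curves having four nodes.
\item[(II)] $\Aut_\QQ(S)\cong\ZZ/4$, $K_S^2=8n-10$, and there is no dominant rational
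map from a product of two curves to $S$.
\item[(III)] $\Aut_\QQ(S)\cong(\ZZ/2)^2$, $K_S^2=8n-4$, and there is no dominant
rational map from a product of two curves to $S$.
\end{itemize}
\end{theorem}

The signature $K_S^2-8\chi(\Oh_S)$ is $-4$ or $-10$, so none of these surfaces is
even homotopy equivalent to a surface isogenous to a product. Series (III) shows that
Conjecture \ref{conj} remains false if the group is assumed to be $(\ZZ/2)^2$.
Series (II) and (III) show that it cannot be repaired by allowing actions with fixed
points on the product.

The examples in \cite{CLZ13}, \cite{CL18} and \cite{CL24} are quotients of products,
for which the K\"unneth formula reduces numerical triviality to the vanishing of
certain eigenspaces in the cohomology of the two curves. We keep the idea of making
eigenspaces vanish, but we apply it to abelian coverings of degree $8$ of rational
surfaces with two rulings. Each eigenspace is the cohomology of a local system of
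rank one. We choose the branch locus so that each of the six relevant local systems
has no cohomology on the fibres of one of the rulings. This does not require the
branch locus to be a union of fibres.

Section \ref{tools} contains the general arguments, Section \ref{series} the
constructions, and Section \ref{final} two questions which we leave open.

\section{Abelian coverings of rational surfaces}\label{tools}

\subsection{Description through local monodromies}
The material of this subsection is standard, see \cite{Par91}. Let $Y$ be a smooth
projective rational surface, and let $A$ be a finite abelian group, written
additively.

\begin{definition}
A \textit{branch datum} consists of a simple normal crossing divisor $D=\sum_i D_i$
on $Y$ and of nonzero elements $a(D_i)\in A$, the \textit{local monodromies}, which
generate $A$ and satisfy
\begin{equation}\label{relation}
\sum_i (C\cdot D_i)\,a(D_i)=0\qquad\text{for all } C\in\Pic(Y).
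\end{equation}
We denote by $m_i$ the order of $a(D_i)$.
\end{definition}

Since $Y$ is simply connected and $H_2(Y,\ZZ)=\Pic(Y)$, the group
$H_1(Y\setminus D,\ZZ)$ is generated by small loops $\gamma_i$ around the curves
$D_i$, with relations $\sum_i(C\cdot D_i)\gamma_i=0$. A branch datum therefore
defines a surjection $H_1(Y\setminus D,\ZZ)\to A$, and hence a Galois covering
$\pi\colon X\to Y$ with group $A$, where $X$ is a normal projective surface. We let
$S\to X$ be the minimal resolution. The action of $A$ lifts to $S$.

\begin{remark}\label{local}
(a) The stabilizer of a point of $X$ over $y\in Y$ is the subgroup $I_y$ generated
by the $a(D_i)$ with $y\in D_i$. The surface $X$ is smooth except possibly over the
nodes of $D$.

(b) Over $y\in D_i\cap D_j$, the surface $X$ is locally the quotient of $\CC^2$ by
the kernel of $\ZZ/m_i\times\ZZ/m_j\to I_y$, where the two factors act on the two
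coordinates by the standard characters. This kernel is isomorphic to
$\langle a(D_i)\rangle\cap\langle a(D_j)\rangle$. We get smooth points if this
intersection is trivial, points of type $A_1$ if it has order $2$, and points of type
$A_{m_i-1}$ if $a(D_i)=a(D_j)$. The group $I_y$ acts through diagonal matrices, so it
preserves each exceptional curve of the minimal resolution, which is toric.

(c) The Hurwitz formula says that $K_X$ is numerically equivalent to $\pi^*M$, where
$$M:=K_Y+\sum_i\Bigl(1-\frac1{m_i}\Bigr)D_i .$$
Hence, if $X$ has only Du Val singularities and $M$ is nef and big, then $S$ is
minimal of general type and $K_S^2=|A|\,M^2$.
\end{remark}

\subsection{Determining the action on cohomology}
For a character $\psi\colon A\to\CC^*$, let $D_\psi$ be the union of the curves $D_i$
with $\psi(a(D_i))\neq1$, and set $U_\psi:=Y\setminus D_\psi$.

\begin{definition}
A morphism $p\colon Y\to\PP^1$ is \textit{adapted to $\psi$} if every nonempty fibre
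of $p|_{U_\psi}$ has the form $C\setminus D_\psi$, where $C$ is a smooth rational
curve which meets $D_\psi$ transversally in exactly two points.
\end{definition}

\begin{proposition}\label{criterion}
Let $G<A$ be a subgroup. Assume that
\begin{itemize}
\item[(i)] every character of $A$ which is nontrivial on $G$ admits an adapted
morphism;
\item[(ii)] $G\subset I_y$ whenever $X$ is singular over $y$.
\end{itemize}
Then $G\subset\Aut_\QQ(S)$.
\end{proposition}

\begin{proof}
The stalk of $\pi_*\CC_X$ at $y$ is the space of functions on $A/I_y$. Its
$\psi$-eigenspace is nonzero exactly when $\psi$ is trivial on $I_y$, that is, when
$y\in U_\psi$. Moreover $X/\ker\psi\to Y$ is unramified over $U_\psi$. Thus the
$\psi$-eigensheaf of $\pi_*\CC_X$ is the extension by zero of a rank one local system
$\sL_\psi$ on $U_\psi$, whose monodromy around each component of $D_\psi$ is
nontrivial. Consequently
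$$H^k(X,\CC)^\psi=H^k_c(U_\psi,\sL_\psi).$$

Let $p$ be adapted to $\psi$. Each nonempty fibre of $p|_{U_\psi}$ is a copy of
$\CC^*$ on which $\sL_\psi$ has nontrivial monodromy, so its compactly supported
cohomology with coefficients in $\sL_\psi$ vanishes in all degrees. These groups are
the stalks of the sheaves $R^k(p|_{U_\psi})_!\sL_\psi$. By the Leray spectral
sequence, $H_c^*(U_\psi,\sL_\psi)=0$.

Assumption (i) therefore implies that $G$ acts trivially on $H^*(X,\CC)$. As $X$ has
quotient singularities, $H^*(S,\CC)$ is the direct sum of $H^*(X,\CC)$ and of the
span of the classes of the exceptional curves. By (ii) and Remark \ref{local}(b),
each of these curves is preserved by $G$.
\end{proof}

\begin{remark}\label{pg}
Suppose that $G\subset\Aut_\QQ(S)$ has index $2$ in $A$. Then $T:=X/G$ is the double
covering of $Y$ branched on
$$B:=\sum_{a(D_i)\notin G}D_i\sim 2L ,$$
and $T$ has at most nodes. The singularities of $X$ are rational, and $G$ acts
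trivially on $H^k(S,\Oh_S)$. Hence
$H^k(S,\Oh_S)=H^k(T,\Oh_T)=H^k(Y,\Oh_Y(-L))$ for $k>0$, and by duality
$$q(S)=h^1(Y,K_Y+L),\qquad p_g(S)=h^0(Y,K_Y+L).$$
The sections of $K_Y+L$ give canonical forms on $T$, which pull back to holomorphic
forms on $S$. So $|K_S|$ is, up to a fixed part, the pull back of $|K_Y+L|$.
\end{remark}

\subsection{Determining the whole group}

\begin{lemma}\label{whole}
Let $S$ be a minimal surface of general type with a fibration $f\colon S\to\PP^1$ of
genus $3$, and let $G<\Aut_\QQ(S)$ have order $4$. Assume that
\begin{itemize}
\item[(i)] the canonical map of $S$ is $f$ followed by an embedding of $\PP^1$;
\item[(ii)] $G$ is generated by elements each of which fixes pointwise an irreducible
curve of negative self-intersection.
\end{itemize}
Then $\Aut_\QQ(S)=G$.
\end{lemma}

\begin{proof}
The group $\Gamma:=\Aut_\QQ(S)$ is finite and acts trivially on $H^0(S,K_S)$. By (i)
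it preserves every fibre of $f$, so it acts faithfully on a general fibre $F$.
Dividing a nonzero canonical form by $f^*dt$, where $t$ is a local coordinate on
$\PP^1$, we get a nonzero $\Gamma$-invariant holomorphic $1$-form on $F$. Hence
$F/\Gamma$ has genus $g'\geq1$. In the Hurwitz formula
$$4=|\Gamma|\Bigl(2g'-2+\sum_j\bigl(1-\tfrac1{e_j}\bigr)\Bigr)$$
the second factor is then at least $\frac12$, with equality only if $g'=1$ and there
is a single branch point.

Suppose that $\Gamma\neq G$. Then $|\Gamma|=8$ and we are in the case of equality.
The local monodromy at the unique branch point is a nontrivial commutator, so $\Gamma$
is not abelian.

Now let $g\in G$ fix pointwise an irreducible curve $C$ with $C^2<0$, and let
$\gamma\in\Gamma$. From $\gamma(C)\cdot C=C^2<0$ we get $\gamma(C)=C$. The element
$g$ acts on the normal bundle of $C$ by a constant, so $\gamma g\gamma^{-1}g^{-1}$
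acts trivially both on $C$ and on its normal bundle. Having finite order, it can be
linearized at a general point of $C$, and therefore it is the identity. By (ii), $G$
is central in $\Gamma$. Since its index is $2$, the group $\Gamma$ is abelian, a
contradiction.
\end{proof}

\subsection{Domination by products of curves}
We use the classical theorems of de Franchis and Severi (see \cite{Kan86}): a given
curve has only finitely many nonconstant maps to a given curve of genus at least $2$,
and it dominates only finitely many such curves up to isomorphism. For other
obstructions to domination by products, see \cite{Sch96}.

\begin{lemma}\label{domination}
Let $f\colon S\to\PP^1$ be a fibration of genus at least $2$ whose smooth fibres fall
into infinitely many isomorphism classes. Assume that the divisor $f^*(t)$ is
divisible by $2$ for five values of $t$. Then there is no dominant rational map from
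a product of two curves to $S$.
\end{lemma}

\begin{proof}
Let $Z\to\PP^1$ be the $(\ZZ/2)^4$-covering branched on these five points. The curve
$Z$ has genus $5$. The normalization $S'$ of $S\times_{\PP^1}Z$ is a connected
\'etale covering of $S$, and the general fibres of $S'\to Z$ are fibres of $f$.

Let $C_1\times C_2\dashrightarrow S$ be dominant, with $C_1,C_2$ smooth and
projective. This map is defined outside a finite set, whose complement has
fundamental group $\pi_1(C_1)\times\pi_1(C_2)$. Every subgroup of finite index of
this group contains a product of subgroups of finite index. After replacing $C_1$ and
$C_2$ by \'etale coverings, we may thus lift our map to $S'$.

The composition $C_1\times C_2\dashrightarrow Z$ is a morphism, because $Z$ is not
rational. By de Franchis' theorem it factors through one of the projections, say
through $C_1$. Then $C_2$ dominates all but finitely many fibres of $f$, which
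contradicts Severi's theorem.
\end{proof}

\section{Three series of surfaces with $q=0$ and $|\Aut_\QQ(S)|=4$}\label{series}

Fix $n\geq3$. In each series $Y$ comes with a ruling $r\colon Y\to\PP^1$, whose fibre
class we call $\Phi$, and with a second ruling $r'$. The group is
$$A=G\oplus\langle c\rangle,\qquad |G|=4,\qquad c \text{ of order } 2.$$
The branch divisor $D$ consists of the curves listed below and of $k$ general fibres
$F_1,\dots,F_k$ of $r$, with $a(F_j)=c$. We denote by $f\colon S\to\PP^1$ the
morphism induced by $r$.

\medskip

\noindent\textbf{Series (I).} Here $G=\langle\sigma\rangle\cong\ZZ/4$ and $k=2n$. Let
$Y=\PP^1\times\PP^1$, with projections $r,r'$. Take four fibres $H_1,\dots,H_4$ of
$r'$ and two fibres $V_1,V_2$ of $r$. The local monodromies are given in Table
\ref{tab1}.

\medskip

\noindent\textbf{Series (II).} Here $G=\langle\sigma\rangle\cong\ZZ/4$ and $k=2n-1$.
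Take three non-concurrent lines $H_2,H_3,H_4$ in $\PP^2$ and a point $O$ on none of
them. Let $P=H_3\cap H_4$ and let $V_1$ be the line $OP$. The surface $Y$ is the blow
up of $O$ and $P$, with respective exceptional curves $H_1$ and $V_2$. Strict
transforms keep their names. The rulings $r,r'$ are the projections from $O$ and $P$.
The only reducible fibre of $r$ is $V_1+V_2$, and the only reducible fibre of $r'$ is
$V_1+H_1$. The local monodromies are again in Table \ref{tab1}.

\begin{table}[ht]
\begin{tabular}{c|c|c|c|c|c|c}
 & $H_1$ & $H_2$ & $H_3$ & $H_4$ & $V_1$ & $V_2$\\
\hline\hline
(I) & $\sigma+c$ & $-\sigma+c$ & $2\sigma+c$ & $2\sigma+c$ & $\sigma$ & $-\sigma$\\
(II) & $\sigma+c$ & $-\sigma+c$ & $2\sigma+c$ & $2\sigma+c$ & $\sigma$ & $\sigma$
\end{tabular}
\medskip
\caption{Local monodromies for $G=\ZZ/4$.}\label{tab1}
\end{table}

\noindent\textbf{Series (III).} Here $G=\langle\alpha,\beta\rangle\cong(\ZZ/2)^2$ and
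$k=2n-2$. Let $(x,t)$ be coordinates on $\PP^1\times\PP^1$, and choose
$\lambda\in\CC\setminus\{0,1\}$. The surface $Y$ is the blow up of the four points
$(s,s)$, $s\in\{0,1,\lambda,\infty\}$, with exceptional curves $E_s$. Let $H_s$,
$V_s$, $\Delta$ be the strict transforms of $\{x=s\}$, $\{t=s\}$, $\{x=t\}$. Then
$E_s$ meets $H_s$, $V_s$ and $\Delta$, the curve $V_s$ meets $H_{s'}$ for $s'\neq s$,
and these thirteen curves have no other intersections. The rulings are $r=t$, with
reducible fibres $V_s+E_s$, and $r'=x$, with reducible fibres $H_s+E_s$. We set
$$a(\Delta)=c+\alpha,$$
and give the other local monodromies in Table \ref{tab2}.

\begin{table}[ht]
\begin{tabular}{c|c|c|c|c}
$s$ & $0$ & $1$ & $\lambda$ & $\infty$\\
\hline\hline
$H_s$ & $c+\alpha+\beta$ & $\alpha+\beta$ & $c+\beta$ & $c+\alpha+\beta$\\
$V_s$ & $c$ & $\beta$ & $\beta$ & $\alpha$\\
$E_s$ & $c+\beta$ & $c$ & $\alpha$ & $\alpha+\beta$
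\end{tabular}
\medskip
\caption{Local monodromies for $G=(\ZZ/2)^2$.}\label{tab2}
\end{table}

\begin{theorem}\label{groups}
The above are branch data. In each series $S$ is a minimal surface of general type
with
$$q(S)=0,\qquad \chi(\Oh_S)=n,\qquad \Aut_\QQ(S)=G .$$
Moreover $K_S^2=8n-4$ in series (I) and (III), and $K_S^2=8n-10$ in series (II).
\end{theorem}

\begin{proof}
In all cases $D$ has simple normal crossings. The components of $D$ which dominate
the base of $r$ are sections, and their local monodromies generate $A$. They have
orders $(4,4,2,2)$ in (I) and (II), and $(2,2,2,2,2)$ in (III). Once
\eqref{relation} is verified, it follows that the general fibre of $f$ is connected
of genus $3$.

We first check, case by case, the relation \eqref{relation} on a basis of $\Pic(Y)$
and the hypotheses of Proposition \ref{criterion}, and we compute $M$ and $K_Y+L$.

\medskip

\textbf{The case of series (I).}
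Let $h$ be the class of the curves $H_i$. The relations for $\Phi$ and $h$ are
$$(\sigma+c)+(-\sigma+c)+2(2\sigma+c)=0,\qquad \sigma-\sigma+2nc=0 .$$
The subgroups $\langle\sigma\rangle$ and
$\langle\sigma+c\rangle=\langle-\sigma+c\rangle$ intersect in
$\langle2\sigma\rangle$. Any other two distinct subgroups among
$\langle\sigma\rangle$, $\langle\sigma+c\rangle$, $\langle2\sigma+c\rangle$,
$\langle c\rangle$ intersect trivially. So the singularities of $X$ are four points
of type $A_1$, lying over $(H_1\cup H_2)\cap(V_1\cup V_2)$, where $I_y=A$.

Let $\psi$ be a character with $\psi(\sigma)\neq1$. Then $V_1$ and $V_2$ lie in
$D_\psi$, and the curves $H_i$ which lie in $D_\psi$ are the following:
\begin{equation}\label{cyclic}
\begin{array}{c|c|c|c|c}
(\psi(\sigma),\psi(c)) & (\pm\sqrt{-1},-1) & (-1,1) & (-1,-1) & (\pm\sqrt{-1},1)\\
\hline
H_i\subset D_\psi & H_1,H_2 & H_1,H_2 & H_3,H_4 & H_1,H_2,H_3,H_4 .
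\end{array}
\end{equation}
In the first three cases $D_\psi$ consists of two disjoint sections of $r$ and of
fibres of $r$, so $r$ is adapted to $\psi$. In the last case no $F_j$ lies in
$D_\psi$. Then $D_\psi$ consists of the two disjoint sections $V_1,V_2$ of $r'$ and of
fibres of $r'$, so $r'$ is adapted to $\psi$.

Finally, $M=\frac12h+(n-\frac12)\Phi$ is ample, with $8M^2=8n-4$. We have
$B=\sum H_i+\sum F_j\sim4h+2n\Phi$, hence $K_Y+L\sim(n-2)\Phi$.

\medskip

\textbf{The case of series (II).}
A basis of $\Pic(Y)$ is $\Phi,H_1,V_2$, and
$$H_2\sim H_1+\Phi,\quad H_3\sim H_4\sim H_1+\Phi-V_2,\quad V_1\sim\Phi-V_2,\quad
K_Y\sim-2H_1-3\Phi+V_2 .$$
The relation for $\Phi$ is the same as before. Those for $H_1$ and $V_2$ are
$$-(\sigma+c)+\sigma+(2n-1)c=0,\qquad 2(2\sigma+c)+\sigma-\sigma=0 .$$
The surface $X$ has one point of type $A_1$ over each of $V_1\cap H_1$ and
$V_1\cap H_2$, where $I_y=A$. It has two points of type $A_3$ over $V_1\cap V_2$,
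where $I_y=G$. It is smooth elsewhere.

The list \eqref{cyclic} is still valid, and $D_\psi$ contains the whole reducible
fibre $V_1+V_2$ of $r$. Since $H_1\cap H_2=H_3\cap H_4=\emptyset$ on $Y$, the ruling
$r$ is adapted to $\psi$ in the first three cases. In the last case $D_\psi$ consists
of the two disjoint sections $H_2,V_2$ of $r'$ and of its three fibres $H_3$, $H_4$,
$V_1+H_1$. So $r'$ is adapted to $\psi$.

We have
$$M=K_Y+\tfrac34(H_1+H_2+V_1+V_2)+\tfrac12\bigl(H_3+H_4+(2n-1)\Phi\bigr)
=\tfrac12H_1+(n-1)\Phi .$$
This is the pull back of an ample class on the blow up of $\PP^2$ at $O$, and
$8M^2=8n-10$. Moreover $B=\sum H_i+\sum F_j\sim4H_1+(2n+2)\Phi-2V_2$, hence again
$K_Y+L\sim(n-2)\Phi$.

\medskip

\textbf{The case of series (III).}
Let $h$ be the fibre class of $r'$. The classes $\Phi,h,E_s$ form a basis of
$\Pic(Y)$, and the corresponding relations are
\begin{gather*}
a(\Delta)+\sum_sa(H_s)=0,\qquad a(\Delta)+\sum_sa(V_s)+(2n-2)c=0,\\
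a(E_s)=a(\Delta)+a(H_s)+a(V_s).
\end{gather*}
They hold by Table \ref{tab2}. The table also shows that two components of $D$ which
meet have distinct local monodromies. Hence $X$ is smooth and $S=X$.

Six characters $\psi$ are nontrivial on $G$, and Table \ref{tab3} assigns a ruling to
each of them. In each row exactly two components of $D_\psi$ are not contained in
fibres of the ruling, and they are disjoint sections. This settles the irreducible
fibres. The last column lists all the components of reducible fibres which do not lie
in $D_\psi$, each followed by the components of $D_\psi$ which it meets. There is at
most one such component in each fibre, and it meets $D_\psi$ in two points. So the
ruling is adapted to $\psi$.

\begin{table}[ht]
\begin{tabular}{c|c|c|l}
$\psi(c),\psi(\alpha),\psi(\beta)$ & ruling & sections & reducible fibres\\
\hline\hline
$+,-,-$ & $r$ & $\Delta,H_\lambda$ &
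 $V_0\,(E_0,H_\lambda)$,\ \ $E_1\,(V_1,\Delta)$,\ \ $E_\infty\,(V_\infty,\Delta)$\\
$-,-,-$ & $r$ & $H_0,H_\infty$ &
 $E_0\,(V_0,H_0)$,\ \ $E_\infty\,(V_\infty,H_\infty)$\\
$-,-,+$ & $r$ & $H_1,H_\lambda$ &
 $V_1\,(E_1,H_\lambda)$,\ \ $V_\lambda\,(E_\lambda,H_1)$\\
$-,+,-$ & $r$ & $\Delta,H_1$ &
 $E_0\,(V_0,\Delta)$,\ \ $E_\lambda\,(V_\lambda,\Delta)$,\ \ $V_\infty\,(E_\infty,H_1)$\\
$+,-,+$ & $r'$ & $\Delta,V_\infty$ &
 $E_0\,(H_0,\Delta)$,\ \ $E_1\,(H_1,\Delta)$,\ \ $H_\lambda\,(E_\lambda,V_\infty)$\\
$+,+,-$ & $r'$ & $V_1,V_\lambda$ &
 $E_1\,(H_1,V_1)$,\ \ $E_\lambda\,(H_\lambda,V_\lambda)$
\end{tabular}
\medskip
\caption{Adapted rulings in series (III).}\label{tab3}
\end{table}

Put $E=\sum_sE_s$. Then $K_Y\sim-2h-2\Phi+E$ and $D\sim5h+(2n+3)\Phi-2E$, so
$$M=K_Y+\tfrac12D=\tfrac12h+(n-\tfrac12)\Phi .$$
This is the pull back of an ample class on $\PP^1\times\PP^1$, and $8M^2=8n-4$.
Furthermore
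\begin{align*}
B&=H_0+H_\lambda+H_\infty+\Delta+V_0+E_0+E_1+\sum_j F_j\\
 &\sim4h+2n\Phi-2(E_0+E_\lambda+E_\infty).
\end{align*}
Hence $K_Y+L\sim(n-2)\Phi+E_1$. This divisor has degree $-1$ on $E_1$, so it has the
same cohomology as $(n-2)\Phi$.

\medskip

\textbf{End of the proof.}
In all three series $X$ has only Du Val singularities and $M$ is nef and big. By
Remark \ref{local}(c), $S$ is minimal of general type with $K_S^2=8M^2$. Proposition
\ref{criterion} gives $G\subset\Aut_\QQ(S)$.

By Remark \ref{pg} we have $q(S)=0$ and $p_g(S)=n-1$, so $\chi(\Oh_S)=n$. The same
remark shows that the canonical map is $f$ followed by the Veronese embedding of
degree $n-2\geq1$.

It remains to check hypothesis (ii) of Lemma \ref{whole}. In series (I) and (II), the
generator $\sigma$ fixes pointwise the strict transform of $\pi^{-1}(V_1)$. This curve
lies in a fibre of $f$ which also contains exceptional curves of $S\to X$. In series
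(III), the generators $\alpha$ and $\beta$ fix pointwise $\pi^{-1}(E_\lambda)$ and
$\pi^{-1}(V_\lambda)$ respectively, and these two curves lie in the same fibre of $f$.
In each case the fibre is reducible, so its components have negative
self-intersection by Zariski's lemma. We conclude that $\Aut_\QQ(S)=G$.
\end{proof}

We turn to the relation between these surfaces and products of curves.

\begin{theorem}\label{products}
In series (I), the surface $X$ is a quotient of a product of two curves, of genera
$3$ and $4n-1$. In series (II) and (III), there is no dominant rational map from a
product of two curves to $S$.
\end{theorem}

\begin{proof}
In series (I), let $C_1$ and $C_2$ be the $A$-coverings of $\PP^1$ with local
monodromies
$$(\sigma+c,-\sigma+c,2\sigma+c,2\sigma+c)\qquad\text{and}\qquad
(\sigma,-\sigma,c,\dots,c),$$
branched on the points $r'(H_i)$, respectively $r(V_1),r(V_2),r(F_j)$. By the Hurwitz
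formula their genera are $3$ and $4n-1$. The quotient of $C_1\times C_2$ by
$\{(a,-a)\mid a\in A\}$ is a normal $A$-covering of $Y$ with the given branch datum,
so it is $X$.

In series (II) and (III), let $F$ be a general fibre of $f$. Then $F/G$ is an elliptic
curve, the double covering of a fibre of $r$ branched at its four points of
intersection with $B$. The cross ratio of these points is not constant. Indeed, in
(II) exactly two of them come together on the fibre through $H_2\cap H_3$, while in
(III) they are $0,\lambda,\infty,t$. A curve of genus $3$ has a finite automorphism
group, so the fibres $F$ fall into infinitely many isomorphism classes.

The pull back of each $F_j$ is divisible by $2$. In (II) this gives $2n-1\geq5$ such
fibres. In (III) the pull backs of the four fibres $V_s+E_s$ are also divisible by
$2$, which gives $2n+2$ such fibres. Lemma \ref{domination} applies.
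\end{proof}

\section{The role of ampleness, and two questions}\label{final}

\subsection{The $(-2)$-curves}
In agreement with Theorem \ref{cl}, the canonical divisor of our surfaces is not
ample. In series (I) and (II) the surface $X$ is singular. In series (III) we have
$M\cdot E_s=0$, so $K_S$ has degree zero on $\pi^{-1}(E_s)$. In each series the number
of $(-2)$-curves is independent of $n$. Series (I) shows that four nodes on the
canonical model are enough to destroy both conclusions of Theorem \ref{cl}, however
large $\chi(\Oh_S)$ is.

\subsection{What could remain of the conjecture}
We have not classified the surfaces with $|\Aut_\QQ(S)|=4$. In our examples,
increasing $n$ only adds fibres of $f$ which are smooth curves counted twice, and the
signature does not change. So Conjecture \ref{conj} might still hold up to a bounded
error.

\begin{question}
(1) Is $|K_S^2-8\chi(\Oh_S)|$ bounded for minimal surfaces of general type with
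$|\Aut_\QQ(S)|=4$?

(2) Which values of $8\chi(\Oh_S)-K_S^2$, other than $0$, $4$ and $10$, occur for such
surfaces with arbitrarily large $\chi(\Oh_S)$?
\end{question}

\end{document}
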